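# Optimal bounds for representation embeddings in the second Brauer–Thrall theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bongartz proved that a basic split representation-infinite algebra of dimension $d$ admits a representation embedding from $k[T]$-modules given by a bimodule of rank at most $\max(30,4d)$. We show that $d$ can be replaced by the number $s$ of simple modules, and that $\max(30,4s)$ is optimal for every $s\ge5$. In terms of the dimension we obtain the bound $\max(30,(4d-8)/3)$, which is attained for infinitely many $d$. Over an algebraically closed field, the least possible rank is exactly the least dimension in which there are infinitely many modules.

## 1. Introduction

Let $k$ be a field and $A$ a $k$-algebra of finite dimension $d$ which is basic and split, so that $A/\operatorname{rad}A\cong k^s$. A *representation embedding* is an exact $k$-linear functor that preserves indecomposability and reflects isomorphism classes. An $A$–$k[T]$-bimodule is *affine of rank $n$* if it has a $k[T]$-basis of $n$ elements in which $A$ acts by matrices with entries of degree at most one.

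**Known results.** The second Brauer–Thrall conjecture was proved over algebraically closed fields by Bautista [Ba], building on [BGRS]. Its strongest numerical form is due to Bongartz [B3, Theorem 6]: if $A$ is representation-infinite, there is a representation embedding $\operatorname{mod}k[T]\to\operatorname{mod}A$ given by an affine bimodule of rank at most $\max(30,4d)$. Enomoto [E] extended Bongartz's embeddings to modules of arbitrary dimension, and his numerical results use the same bound. Bautista, Pérez and Salmerón [BPS] constructed embeddings from modules over some principal ideal domain for algebras over perfect fields. To my knowledge, $\max(30,4d)$ has not been improved.

**Main Theorem.** *Let $A$ be representation-infinite. There is an affine $A$–$k[T]$-bimodule $M$ of rank $n$, with*
$$n\le\max(30,\,4s)\qquad\text{and}\qquad n\le\max\Big(30,\ 2\Big\lfloor\frac{2d-4}{3}\Big\rfloor\Big),\tag{1}$$
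*such that $M\otimes_{k[T]}-$ is a representation embedding, even on modules of arbitrary dimension.*

*Over every algebraically closed field, the first bound is optimal for every $s\ge5$. The second is optimal for every $d\ge13$ with $d\not\equiv1\pmod 3$, and within $2$ of optimal for the other $d\ge13$.*

A bar denotes scalar extension to the algebraic closure $\bar k$. Let $\nu(A)$ be the least dimension in which $\bar A$ has infinitely many isomorphism classes of modules. We prove three statements.

**Theorem A.** *If $\nu(A)$ is finite, some affine bimodule of rank at most $\nu(A)$ gives a representation embedding $\operatorname{Mod}k[T]\to\operatorname{Mod}A$.*

**Theorem B.** *If $A$ is representation-infinite, then $n=\nu(A)$ satisfies (1).*

**Theorem C.** *There are algebras with $(s,d,\nu)=(5,13,30)$; with $(d,\nu)=(3j-1,4j-4)$ for every $j\ge3$; and with $\nu=4s$ for every $s\ge5$.*

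If $k=\bar k$, an embedding of rank $n$ sends the simple $k[T]$-modules to infinitely many non-isomorphic modules of dimension $n$. So the least possible rank is exactly $\nu(A)$. Replacing $A$ by $A\times k$ raises $s$ and $d$ by one and preserves $\nu$. Hence the three theorems imply the Main Theorem.

In particular, a finite-dimensional algebra with $s$ simple modules over an algebraically closed field is representation-finite if and only if it has only finitely many modules of length at most $\max(30,4s)$.

Bongartz's embeddings also factor through Kronecker modules. We do not claim this for ours.

## 2. Proof of Theorem A

The next lemma is a form of Belitskii's reduction algorithm (see [S]). We apply it to an Ext-bimodule, in the spirit of [B3, Theorem 3]. This makes the resulting functor exact without localizing $k[T]$.

An algebra is *split* if its semisimple quotient is a product of matrix algebras over $k$. Unadorned tensor products and Hom spaces are over $k$.

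**Lemma 1.** *Let $R$ be a finite-dimensional split algebra and $W$ a finite-dimensional $R$-bimodule. Then one of the following holds.*

*(a) The group $\bar R^\times$ has finitely many conjugation orbits on $\bar W$. Each contains an element of $W$ whose centralizer in $R$ is split.*

*(b) There are an idempotent $e\ne0$ of $R$, a nilpotent non-unital subalgebra $L\subseteq eRe$, and $z_0,z_1\in eWe$ with the following property. For all $k[T]$-modules $X,Y$, every $r\in eRe\otimes\operatorname{Hom}(X,Y)$ satisfying*
$$r(z_0\otimes1+z_1\otimes T)=(z_0\otimes1+z_1\otimes T)r\tag{2}$$
*lies in $e\otimes\operatorname{Hom}_{k[T]}(X,Y)+L\otimes\operatorname{Hom}(X,Y)$.*

*Proof.* A *stage* $(z,R',W')$ consists of $z\in W$, a split subalgebra $R'\subseteq R$, and an $R'$-subbimodule $W'\supseteq[R',z]$, subject to the following condition.

(∗) For all vector spaces $X,Y$, if $x\in z\otimes1+W'\otimes\operatorname{End}X$, $y\in z\otimes1+W'\otimes\operatorname{End}Y$ and $r\in R\otimes\operatorname{Hom}(X,Y)$ satisfy $rx=yr$, then $r\in R'\otimes\operatorname{Hom}(X,Y)$.

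The triple $(0,R,W)$ is a stage. Assume that (b) fails. We show by induction on $\dim W'$ that $z+\bar W'$ lies in finitely many orbits of the kind described in (a). If $W'=0$, then $R'$ is the centralizer of $z$, and we are done.

Otherwise write $R'=S\oplus J$ with $S$ semisimple and $J$ the radical. Derivations $S\to W'$ are inner, so after changing $z$ within $z+W'$ we may assume $[S,z]=0$.

Choose a maximal subbimodule $W''\subset W'$. The quotient $W'/W''$ is killed by $J$ on both sides. It is a full space of rectangular matrices, on which one simple factor of $S$ acts from the left and one from the right. The map $\delta:R'\to W'/W''$ induced by $r\mapsto[r,z]$ vanishes on $S$ and is a bimodule homomorphism on $J$.

For $z'\in z+W'$ put $R(z')=\{r\in R':[r,z']\in W''\}$. Reducing $rx=yr$ modulo $W''$ shows that $(z',R(z'),W'')$ is a stage whenever the algebra $R(z')$ is split. There are three cases.

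*Case 1: $\delta\ne0$.* Then $\delta(J)=W'/W''$. Modulo $\bar W''$, conjugation by $1+j$ with $j\in\bar J$ acts on $z+\bar W'$ as translation by $\delta(j)$. So every element of $z+\bar W'$ is conjugate into $z+\bar W''$. The algebra $R(z)$ contains $S$, hence is split, and induction applies.

*Case 2: $\delta=0$ and the two simple factors differ.* Let $z_\rho\in z+W'$ be such that $z_\rho-z$ lifts a matrix of rank $\rho$. Every element of $z+\bar W'$ is $\bar S^\times$-conjugate into one of the finitely many sets $z_\rho+\bar W''$. The algebra $R(z_\rho)$ contains $J$. Its quotient by $J$ is the product of the other simple factors and the endomorphism algebra of a linear map. So it is split, and induction applies.

*Case 3: $\delta=0$ and the two factors coincide.* Let $e$ be a primitive idempotent of this factor. Put $z_0=ez$ and $L=eJe$, and choose $z_1\in eW'e\setminus W''$. Since $e$ commutes with $z$, equation (2) remains true with $z$ in place of $z_0$. By (∗), any solution has the form $r=e\otimes f+r'$ with $r'\in L\otimes\operatorname{Hom}(X,Y)$. Modulo $W''$, equation (2) reads $z_1\otimes(fT-Tf)=0$. So $f$ is $k[T]$-linear and (b) holds, contrary to assumption. ∎

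*Proof of Theorem A.* We prove the following by induction on $n$. If no affine bimodule of rank at most $n$ gives an embedding, then $\bar A$ has finitely many modules of dimension at most $n$, and each has the form $\bar M$ with $\operatorname{End}_AM$ split. This is clear for $n=1$, so let $n\ge2$.

No vertex of the quiver of $A$ carries two loops. Otherwise $k[x,y]/(x,y)^2$ is a quotient of $A$. We could then put $FX=X\oplus X$, with $x$ and $y$ mapping the first copy to the second by $1$ and $T$. A homomorphism $FX\to FY$ is triangular, with the same $k[T]$-linear map in both diagonal places, so $F$ would be an embedding of rank two.

Consequently, modules with only one isomorphism type of composition factor are sums of nilpotent Jordan blocks, and the assertion holds for them.

In any other $\bar A$-module of dimension at most $n$, choose a simple submodule, and take the largest submodule whose composition factors are all isomorphic to it. It admits no nonzero map to the quotient. By induction, our module is an extension of $\bar V$ by $\bar U$, where $U,V$ come from a finite list of $A$-modules with split endomorphism algebras and $\operatorname{Hom}_A(U,V)=0$. Apply Lemma 1 to
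$$R=\operatorname{End}_AU\times\operatorname{End}_AV,\qquad W=\operatorname{Ext}^1_A(V,U),$$
where $R$ acts on the left through its first factor and on the right through its second.

In case (a) there are finitely many middle terms, all defined over $k$. The endomorphism algebra of the middle term of $z$ maps onto the centralizer of $z$ with square-zero kernel, so it is split.

It remains to exclude (b). In that case put $U'=eU$ and $V'=eV$, and represent $z_i$ by a derivation $\zeta_i:A\to\operatorname{Hom}(V',U')$. Let $a\in A$ act on $(U'\oplus V')\otimes k[T]$ by
$$\begin{pmatrix}a&\zeta_0(a)+\zeta_1(a)T\\0&a\end{pmatrix}.$$
This is an affine bimodule of rank at most $n$. Let $F$ be its tensor functor. Then $FX$ is the extension of $V'\otimes X$ by $U'\otimes X$ with class $z_0\otimes1+z_1\otimes T$.

Since $\operatorname{Hom}_A(U',V')=0$, a homomorphism $\varphi:FX\to FY$ is a morphism of extensions, and so induces a solution $r$ of (2). The coefficient of $e$ in $r$ is a $k[T]$-linear map $f$. The assignment $\varphi\mapsto f$ preserves identities and composition, and its kernel on $\operatorname{End}_AFX$ is nilpotent. Hence $F$ reflects isomorphism classes and preserves indecomposability, contrary to assumption. ∎

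## 3. Theorem B: reduction to strings

Non-isomorphic indecomposable $A$-modules have no common summand after scalar extension. So $\bar A$ is representation-infinite, and from now on we take $k=\bar k$. Passing to a quotient, we may assume that $A$ is minimal representation-infinite. We may also assume $\nu=\nu(A)>30$.

Put $N=d-s=\dim\operatorname{rad}A$. We shall prove that $\nu\le4s$ and that one of the following holds:
$$\text{(D1) }\ \nu\le d+2,\qquad\text{(D2) }\ \nu\le2N-4,\qquad\text{(D3) }\ \nu\le\min(4s-4,\,2N-2).$$

This gives (1). In case (D1) we have $d\ge29$, so $d+2\le2\lfloor(2d-4)/3\rfloor$. In the other two cases $\nu$ is at most the even number $e=\min(4s,2N-4)$, respectively $e=\min(4s-4,2N-2)$, and $3e\le4s+4N-8=4d-8$.

### 3.1. Results used

**(F1)** If the ideal lattice of $A$ is not distributive, then $\nu$ is at most the dimension of an indecomposable projective (Jans; see [B3, Theorem 1 and Corollary 2]). The non-distributive minimal representation-infinite algebras are listed in [B4, Theorem 1]: they form five families, together with their glued versions. In each of them $\dim e_xAe_y\le3$ for all vertices $x,y$.

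Thus $\nu\le\min(3s,d)$ in the non-distributive case, and we may assume that $A$ is distributive.

**(F2)** In the distributive case $A$ is the linearization of its ray category [B1, Theorem 2]. So $A=kQ/I$, where $I$ is spanned by paths and differences of paths, and the distinct nonzero values of paths form a basis.

The universal cover $\tilde A$ comes with a covering of quivers $\tilde Q\to Q$. A path in $\tilde Q$ is zero exactly when its image is zero. Two nonzero paths with the same source are equal exactly when their images are equal.

The cover contains one of the following as a convex subcategory ([B2, §7], [B3, §5.4]):

- a tame concealed algebra of type $\tilde E$, in which case $\nu\le30$;
- a tame concealed algebra of type $\tilde D$;
- a quiver of type $A_{2d}$ without relations.

**(F3)** By the Bongartz–Happel–Vossieck list [HV], a distributive tame concealed algebra of type $\tilde D$ has the following form. Take any orientation of a tree $\tilde D_n$. At none, one or both of its two ends, the two terminal arrows form a path $\alpha\beta$, and one adds a parallel path $\gamma$ of length at least two through new vertices. The only relations are the resulting relations $\alpha\beta=\gamma$.

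### 3.2. Strings and frames

We write walks in $Q$ from left to right. A path is *free* if it is nonzero in $A$ and equal in $A$ to no other path. Arrows are free, and so are subpaths of free paths.

A *letter* is an arrow or its formal inverse. A *string* is a reduced walk $w$ such that all paths occurring in $w$ or $w^{-1}$ are free. A *band* is a closed walk of positive length all of whose powers are strings.

Each vertex $z$ has two *ports*, $z^+$ and $z^-$, so there are $2s$ ports. For an arrow $\alpha:y\to z$ put $[\alpha]=y^+$ and $[\alpha^{-1}]=z^-$. Two letters *diverge*, written $x\vee y$, if $x\ne y$ and $[x]=[y]$. Among three distinct letters starting at one vertex, two diverge.

A string $w=w_1\cdots w_m$ has *positions* $0,\dots,m$, at vertices $z_0,\dots,z_m$. The letters
$$l_i=w_i^{-1}\quad(i>0),\qquad r_i=w_{i+1}\quad(i<m)$$
*sit at* position $i$. An interior position is a *turn* if $l_i\vee r_i$, and a *pass* otherwise. We write $w[i,j]$ for the subwalk from $i$ to $j$, read backwards if $i>j$.

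No path runs through a turn. This gives three rules.

- **(S)** If the first letters of strings $u,v$ diverge, then $u^{-1}v$ is a string.
- **(B1)** If $r_i\vee l_j$ with $i<j$, then $w[i,j]$ is a band.
- **(B2)** If the first letters of strings $u,v$ diverge, and so do those of $u^{-1},v^{-1}$, then $uv^{-1}$ is a band.

We use (S) without further mention.

An *end* is a set $E=\{x,x'\}$ of two letters starting at the same vertex, called its *prongs*, of one of two kinds.

- It is a *fork* if $x^{-1}x'$ is a string. We put $p(E)=0$.
- It is a *kite* if $E=\{\alpha^{-1},\beta\}$, where the path $\alpha\beta$ is nonzero and equal in $A$ to exactly one other path $\gamma=\gamma_0\cdots\gamma_p$. We require that $p\ge1$, $\gamma_0\ne\alpha$, $\gamma_p\ne\beta$, and that all proper subpaths of $\gamma$ are free. We put $p(E)=p$, write $\gamma_i:c_i\to c_{i+1}$, and call $c_1,\dots,c_p$ the *side vertices*.

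A *frame* $(E,w,E')$ consists of two ends and a walk $w$ such that $x^{-1}wy$ is a string for all $x\in E$ and $y\in E'$. Its length is the length $m\ge0$ of $w$.

**Lemma 2.** *There is a band or a frame.*

*Proof.* A nonzero path in a convex subcategory of $\tilde A$ which is the only path between its endpoints maps to a free path. By convexity, the image of a pair $\alpha\beta=\gamma$ as in (F3) is equal to no third path. So a convex subcategory of type $\tilde D$ gives a frame.

A convex line with $2d$ vertices gives a string with $2d-1$ letters. To each letter assign the subwalk that ends with it and begins at the preceding turn, or at $0$ if there is none. These subwalks are free paths or their inverses, so there are at most $2N<2d-1$ possibilities. Two of them therefore coincide. This gives $i<j$ with $r_i=r_j$ and $j$ a turn, and (B1) applies. ∎

The next lemma holds for any algebra given by zero relations and commutativity relations. It uses the cleaving technique of [BGRS]. Part (c) is suggested by the bands of clannish algebras [CB].

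**Lemma 3.** *(a) A band of length $\ell$ gives $\nu\le\ell$.*

*(b) A frame of length $m$ gives $\nu\le2m+6+p(E)+p(E')$.*

*(c) A frame of length $m$ with $E=E'$ gives $\nu\le m+3+p(E)$.*

*Proof.* Let $\pi:\Gamma\to Q$ be a map of finite quivers under which distinct arrows with a common source, or with a common target, have distinct images. For a representation $X$ of $\Gamma$, let $\pi_*X$ be obtained by summing over the fibres. The evident inclusions and projections make $X$ a direct summand of $\pi^*\pi_*X$. By Krull–Schmidt, $\pi_*$ is finite-to-one on isomorphism classes.

So it suffices to find infinitely many $X$ of the stated dimension for which $\pi_*X$ is an $A$-module. It is an $A$-module if the two paths of each kite involved act equally and all other non-free paths act as zero.

(a) Let $\Gamma$ be the cycle traced by the band. Use one-dimensional spaces and vary one scalar.

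(b) Let $\Gamma$ consist of a line for $w$, four arrows for the prongs, and a copy of $\gamma$ for each kite. Put $k^2$ on the line, with identity maps, and $k$ elsewhere. Represent each prong by the inclusion of a line in $k^2$, or by the projection along a line, according to its direction. Choose the scalars on $\gamma$ so that $\gamma$ acts as $\alpha\beta$. All other paths of $\Gamma$ have free images. Now vary the cross ratio of the four lines.

(c) Here $m>0$. Write $w=ucu^{-1}$ with $c$ cyclically reduced. If $c$ is a band, use (a). Otherwise, by (B1) and after inverting $w$ if necessary, the first and last letters of $c$ are arrows.

Let $\Gamma$ consist of one copy of the end, a line for $u$, and a cycle for $c$. Put $k^2=\langle e_1,e_2\rangle$ on the line, with identity maps, and $k$ elsewhere. The first arrow of the cycle sends $e_1\mapsto1$ and $e_2\mapsto0$, the last sends $1\mapsto e_2$, and the others are identities. Going round the cycle gives the map $\theta:e_1\mapsto e_2\mapsto0$. If $c$ is a loop, let it act by $\theta$.

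Represent the end as in (b), using the lines $\langle e_1\rangle$ and $\langle e_1+\lambda e_2\rangle$ with $\lambda\neq0$. The second line is the image of the first under $1+\lambda\theta$, so $\lambda$ is an isomorphism invariant.

On the line and the cycle we have the string module of $w$, with its $m+1$ basis vectors. So the total dimension is $m+3+p(E)$. A path acting nontrivially occurs, up to inversion, in $x^{-1}wy$ or $x^{-1}y$ with $x,y\in E$, or in $\gamma$. Hence the relations hold. ∎

### 3.3. The case of a band

For special biserial algebras, cutting and pasting of bands was used by Ringel [R].

**Lemma 4.** *If there is a band, then $\nu\le4s$, and (D1) or (D2) holds.*

*Proof.* Let $a$ be the number of arrows. Let $\Sigma$ be the graph on the ports with an edge from $[\alpha]$ to $[\alpha^{-1}]$ for each arrow $\alpha$. A cycle in $\Sigma$ is a band of length at most $\min(2s,a)$. So assume that $\Sigma$ is a forest. Then $a<2s$.

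Take a shortest band, of length $\ell$, and extend it to a two-sided infinite string $w$. Its least period is $\ell$. We claim that no letter occurs twice in a period. Otherwise there are $i<j<i+\ell$ and $c\ge1$ with
$$w[i,i+c]=w[j,j+c],\qquad l_i\ne l_j,\qquad r_{i+c}\ne r_{j+c}.$$

For $0\le e\le c$, the positions $i+e$ and $j+e$ have the same $l$ or the same $r$. If one of them were a turn, (B1) would make $w[i+e,j+e]$ or $w[j+e,i+e+\ell]$ a shorter band. So all these positions are passes. It follows that $l_i\vee l_j$ and $r_{i+c}\vee r_{j+c}$.

Since $w$ has a turn, either $i+c<j$ or $j+c<i+\ell$. Replacing $(i,j)$ by $(j,i+\ell)$ if necessary, assume the latter. Choose $i'\in[i,j)$ congruent to $i+c$ modulo $j-i$. Then $r_{i'}=r_{i+c}$. Rule (B2), applied to $w[i',j]$ and $w[j+c,i+\ell]$, gives a band of length at most $\ell-c$. This contradiction proves the claim.

Hence $\nu\le\ell\le2a<4s$. If $\dim\operatorname{rad}^2A\ge2$, then $2a\le2N-4$, which is (D2).

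Otherwise there is at most one free path $\alpha\beta$ of length two, so the band has at most two passes. It has at least one, because $\Sigma$ is a forest. If it had two, they would read $\alpha\beta$ and $\beta^{-1}\alpha^{-1}$. The part between them would then be a non-backtracking walk in the forest $\Sigma$ using $\beta$ twice, which is impossible. So there is exactly one pass. Cut there, the band is a non-backtracking walk in $\Sigma$. Thus $\ell\le a$, which gives (D1). ∎

## 4. Theorem B: the case without bands

Assume now that there is no band. Then there is a frame.

A *lasso* $(E,w,b)$ consists of an end $E$, a string $w$ of length $m$ such that $x^{-1}w$ is a string for both $x\in E$, and a position $0<b<m$ with $l_b\vee l_m$. For a lasso, $(E,\,w\cdot w[b,0],\,E)$ is a frame, so Lemma 3(c) gives
$$\nu\le2m+2+p(E).\tag{3}$$

**Choice.** If a lasso exists, fix one with $(m,b)$ lexicographically minimal. Otherwise fix a frame of least positive length, or a frame of length zero if none has positive length.

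Call $w$ the *spine*. Its letters $l_i,r_i$ are the *spine letters*, and their ports are the *spine ports*. In the frame case the situation is symmetric in $E$ and $E'$.

### 4.1. Structure

**Lemma 5.** *The spine uses no arrow twice. Spine letters at different positions have different ports, except for $l_b$ and $l_m$ in a lasso. In a lasso, $b$ is a pass.*

*Proof.* We first establish four facts about positions $i<j$.

(i) *$r_i\vee l_j$ is impossible.* This is (B1).

(ii) *If $l_i\vee l_j$, we are in the lasso case and $j=m$.* Indeed, $(E,w[0,j],i)$ is a lasso.

(iii) *$l_i\vee r_j$ is impossible.* The string $w[0,i]\,w[j,m]$ would give a shorter frame of positive length, or a shorter lasso, unless we have a lasso with $i<b\le j$. In that case $(E,\,w[0,b]\,w[m,j],\,i)$ is a lasso of length at most $m$ with $i<b$, contrary to our choice.

(iv) *If $r_i\vee r_j$, we are in the lasso case and $i=b$.* In the frame case, $(E',w[m,i],m-j)$ would be a lasso. In a lasso with $i<b$, rule (B2) applies to $w[i,b]$ and $w[j,m]$. In a lasso with $i>b$, the string $w[0,b]\,w[m,i]$ gives a shorter lasso.

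*Opposite directions.* Suppose an arrow is used in both directions. A closest such pair gives $i<j$ with $l_i=r_j$ and $r_i\ne l_j$. Two of the three distinct letters $l_i,r_i,l_j$ diverge. By (i), (ii) and (iv), we have a lasso with $i=b$. Then $r_j=l_b\vee l_m$, contradicting (i).

*Same direction, lasso case.* Choose $i<j$ with $l_i=l_j$ and $j$ maximal. If $j=m$, then $l_i\vee l_b$, contradicting (ii). So $j<m$, and the letters $l_i,r_i,r_j$ are distinct. By (i), (iii) and (iv), we get $r_i\vee r_j$ and $i=b$. Now $l_j=l_b\vee l_m$, so (B2) applies to $w[b,j]$ and $w[j,m]$, a contradiction.

*Same direction, frame case.* Choose $i<j$ with $r_i=r_j$ and $i$ minimal. If $i>0$, the distinct letters $r_i,l_i,l_j$ contradict (i)–(iii). So $i=0$, and $j$ is a pass by (i).

If some $x\in E$ diverges from $l_j$, then $\{x,r_j\}$ is a fork, because $x^{-1}r_0$ is a string. Then $(E,w[0,j],\{x,r_j\})$ is a frame. Otherwise each prong of $E$ equals $l_j$ or diverges from $r_j$, and $(E,w[j,m],E')$ is a frame. Both possibilities contradict the choice of $m$.

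So no arrow is repeated. Spine letters at different positions are therefore distinct, and they diverge if they have the same port. In a lasso, $b$ is a pass, since otherwise $r_b\vee l_m$.

By (i)–(iv), only two possibilities remain to be excluded, both in the lasso case. If $l_i\vee l_m$ with $i\ne b$, then $l_i\vee l_b$, against (ii). If $r_b\vee r_j$ with $b<j<m$, then $l_j$ diverges from $r_b$ or from $l_b$, against (i) or (ii). ∎

The *arms* of a fork are its two prongs. The *arms* of a kite are
$$\alpha^{-1}\gamma_0\cdots\gamma_{p-1}\qquad\text{and}\qquad\beta\gamma_p^{-1}\cdots\gamma_1^{-1}.$$
For arms $a$ of $E$ and $a'$ of $E'$, the walk $a^{-1}wa'$ is a string. In a lasso, $a^{-1}w$ is a string.

Call the letters of the inverted arms *return letters*. Those of a kite are $\alpha$, $\beta^{-1}$, and the letters $\gamma_{i-1}^{-1},\gamma_i$ for $1\le i\le p$. Let $\mathcal L$ be the set of all spine letters and all return letters.

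**Lemma 6.** *A return letter diverges from no member of $\mathcal L$.*

*Proof.* Let $x$ be a return letter of $E$. It is the first letter of a final segment $q$ of an inverted arm. By (B1), $x$ diverges from no $l_j$ and from no return letter of $E'$.

Suppose $x\vee r_j$. In the lasso case, (B2) applies to $q\,w[0,b]$ and $w[j,m]$. In the frame case, $(E',w^{-1}q^{-1},m-j)$ is a lasso. Both are contradictions.

Suppose $x\vee x'$, where $x'$ is a return letter of $E$ with final segment $q'$. In the lasso case, (B2) applies to $q\,w[0,b]$ and $q'w$.

In the frame case, $(E',\,w^{-1}q'^{-1}qw,\,E')$ is a frame of positive length. So $m>0$ by our choice. Write the string of this new frame as $ucu^{-1}$ with $c$ cyclically reduced. Then $u$ has positive length. The first letters of $u^{-1}$, $c$ and $c^{-1}$ are distinct, so two of them diverge. Hence $c$ is a band, or one of $uc$ and $uc^{-1}$ gives a lasso. This is again a contradiction. ∎

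**Lemma 7.** *The side vertices of the kites among the chosen ends are pairwise distinct and do not lie on the spine. The arrows of their paths $\gamma$ are pairwise distinct and do not lie on the spine. (If $E=E'$, the kite is counted once.)*

*Proof.* By Lemma 6, the only members of $\mathcal L$ starting at a side vertex $c_i$ are $\gamma_{i-1}^{-1}$ and $\gamma_i$. Moreover
$$\gamma_0\notin\mathcal L,\qquad\gamma_p^{-1}\notin\mathcal L,\tag{4}$$
since these letters diverge from $\alpha$ and $\beta^{-1}$.

Let $c_i=c'_j$ be side vertices of kites with paths $\gamma$ and $\gamma'$, possibly the same kite. Then $\gamma_{i-1}=\gamma'_{j-1}$, and we can continue backwards. If $i<j$, we reach $\gamma_0=\gamma'_{j-i}\in\mathcal L$, against (4). So by symmetry $i=j$. The same argument forwards gives $\gamma=\gamma'$, so the kites coincide. The distinctness of the arrows follows from that of the side vertices together with (4).

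Let $E$ be a kite and suppose $c_i=z_0$. Rule (B1), applied to the two arms, forces $\gamma_{i-1}=\alpha$ and $\gamma_i=\beta$. Then $\alpha\beta$ is a subpath of $\gamma$. This is impossible, since $\alpha\beta$ is not free and differs from $\gamma$.

Finally, suppose $j>0$ is least such that $z_j$ is a side vertex $c_i$ of $E$. Then $l_j\in\{\gamma_{i-1}^{-1},\gamma_i\}$. By the minimality of $j$, the letter $r_{j-1}=l_j^{-1}$ is $\gamma_0$ or $\gamma_p^{-1}$, against (4). Each arrow of $\gamma$ meets a side vertex, so it is not on the spine either. ∎

### 4.2. Counting

We bound $2s$ from below by counting ports, and $N$ by counting distinct nonzero values of paths of positive length.

Suppose $m\ge1$, and let $t$ be the number of passes of the spine. By Lemma 5, the spine supplies $m$ arrows and $t$ free paths of length two. It has $m+1+t$ ports in the frame case and at least $m+1$ in the lasso case.

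Call a prong $x$ *old* if it is a spine letter, and *new* otherwise. Its *tip* is the port $[x^{-1}]$. Since $x^{-1}$ is a return letter, Lemma 6 gives three facts:

- distinct prongs have distinct tips;
- the tip of a new prong is not a spine port;
- the inverse of an old prong sits at a pass or at an endpoint of the spine.

A prong of $E$ with port $[r_0]$ is new, by Lemma 5. Call $E=\{x,x'\}$ *flat* if both prongs have this port. If $E$ is not flat, two of the walks $x^{-1}x'$, $x^{-1}r_0$, $x'^{-1}r_0$ are paths or inverses of paths. They give two nonzero paths of length two with midpoint $z_0$, the *corners* of $E$. For $E'$ we use $l_m$ in place of $r_0$. Kites are never flat.

The paths at the passes, the corners of $E$, and (if $z_0\ne z_m$) the corners of $E'$ have pairwise distinct values. They are distinct as paths, because a pass uses both ports of its vertex and so lies over neither $z_0$ nor, in a frame, $z_m$. All of them are free except the path $\alpha\beta$ of a kite, and its only partner $\gamma$ has no interior vertex on the spine.

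**Lassos.** Put $p=p(E)$. The spine and the side vertices give $2s\ge m+1+2p$. We have $t\ge1$, and $E$ supplies two new arrows or two corners. Together with the arrows of $\gamma$, this gives $N\ge m+3+p$. By (3), $\nu\le4s$ and (D2) holds.

**Frames with $E=E'$.** Put $p=p(E)$. Here $m\ge1$, $2s\ge m+1+2p$, $s\ge p+1$ and $N\ge m$. By Lemma 3(c), $\nu\le\min(2s+2,\,d+2)$.

From now on let $E\ne E'$, and put $P=p(E)+p(E')$. Recall that $\nu\le2m+6+P$.

**Frames with $m\le4$.** Since $30<\nu\le14+P$, we have $\nu\le2P$. Lemma 7 gives $s\ge P$ and $N\ge P$. So $\nu\le\min(2s,d)$.

**Frames with $m\ge5$, both ends flat and $t=0$.** Here $P=0$. There are four distinct new prongs. Their arrows are distinct, because their own ports are spine ports and their tips are not. So $2s\ge m+5$ and $N\ge m+4$, which gives (D3).

**The remaining frames.** Now $m\ge5$, and either $t>0$ or some end is not flat. It suffices to prove
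$$2s\ge m+3+P,\qquad N\ge m+5+P,\tag{5}$$
since this gives $\nu\le4s$ and (D2). Let $h$ be the number of distinct new prongs. We first find $m+3$ ports and $m+5$ basis elements using only the spine, the prongs and the corners.

*Suppose $z_0=z_m$.* The two ports at this vertex are $[r_0]$ and $[l_m]$. So the only possible old prongs are $r_0$ and $l_m$. They force a pass at position $1$, respectively $m-1$. Therefore
$$t+h\ge|E\cup E'|\ge3,$$
which gives enough ports. The new prongs have distinct arrows, since their ports are spine ports and their tips are not. If some end is not flat, we obtain $m+t+h+2\ge m+5$ basis elements. If both are flat, then $h=4$ and $t\ge1$, and we again obtain $m+5$.

*Suppose $z_0\ne z_m$.* The four prongs are distinct. The old prongs of $E$ have the port at $z_0$ other than $[r_0]$. So they sit at a single position $j$, and their inverses sit at $j-1$ or $j+1$. At most one of these two positions is an endpoint. The same holds for $E'$, with a position $j'\ne j$. Therefore:

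(†) each end has a prong that is new or whose inverse sits at a pass.

If $t+h\le1$, then (†) forces $h=0$ and $t=1$. Each of the sets $\{j-1,j+1\}$ and $\{j'-1,j'+1\}$ then consists of the pass and an endpoint. So $\{j,j'\}=\{1,m-1\}$, and the pass is at $2=m-2$. This contradicts $m\ge5$. Hence $t+h\ge2$, which gives $m+3$ ports.

Each end supplies two basis elements: the arrows of its prongs if it is flat, and its corners otherwise. The arrow of a prong $x$ of a flat end belongs to no other prong, since otherwise $x^{-1}$ would be a new prong whose tip is a spine port. So we have $m+t+4$ basis elements. If $t=0$, some end is not flat, and by (†) it has a new prong. Its arrow is a further basis element.

*It remains to add the kites.* Let $E$ be a kite. Prongs start on the spine, so among the letters $\gamma_i^{\pm1}$ only $\gamma_0$ and $\gamma_p^{-1}$ can be prongs. Suppose that, for each kite, at most one of these two is a prong. By Lemmas 6 and 7, each kite then supplies at least $p$ arrows and at least $2p-1\ge p$ ports not yet counted. This proves (5).

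Finally suppose that, for the kite $E$, both $\gamma_0$ and $\gamma_p^{-1}$ are prongs. Then $c_0$ and $c_{p+1}$ lie on the spine. If $\gamma_0\in E$, then $\gamma_0=\beta$ and $c_1=c_{p+1}$, against Lemma 7. Dually, $\gamma_p^{-1}\notin E$. So $E'=\{\gamma_0,\gamma_p^{-1}\}$ and $c_0=c_{p+1}=z_m$.

The prong of $E$ with port $[r_0]$ is new, so its tip is a port at $z_m$ that is not a spine port. In particular $z_0\ne z_m$. We now count afresh. The spine, this tip and the side vertices give
$$2s\ge m+2+2P\ge m+3+P.$$
Neither end is flat, so the spine, the four corners and the arrows of the paths $\gamma$ give $N\ge m+4+(P+1)$. Thus (5) holds in this case too, and Theorem B is proved. ∎

## 5. Proof of Theorem C

### 5.1. Radical square zero

Orient a Euclidean tree $\Delta$ so that every vertex is a source or a sink. Identify sources with sinks in as many disjoint pairs as possible, and impose radical square zero.

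Every module over the resulting algebra $A$ comes from a representation of $\Delta$ of the same dimension. This correspondence is finite-to-one on isomorphism classes, as in Lemma 3. So $\nu(A)$ is the sum of the entries of the null root of $\Delta$.

For $\tilde E_8$ the two classes of vertices have sizes $4$ and $5$, so $(s,d,\nu)=(5,13,30)$. For $\tilde D_{2j-1}$ with $j\ge3$ both classes have size $j$, so $(s,d,\nu)=(j,\,3j-1,\,4j-4)$.

### 5.2. Algebras with $\nu=4s$

Let $s=q+4$ with $q\ge1$. Take the quiver
$$z'\xrightarrow{\gamma'}y'\xrightarrow{u'}x_q\xrightarrow{\eta_{q-1}}\cdots\xrightarrow{\eta_1}x_1\xrightarrow{u}y\xrightarrow{\gamma}z,$$
with loops $\varepsilon'$ at $z'$, $\varepsilon$ at $z$, and $\xi_i$ at each $x_i$. The relations are all paths of length three, and all paths of length two whose midpoint is some $x_i$.

The forks $\{\varepsilon^{-1},\gamma^{-1}\}$ and $\{\varepsilon',\gamma'\}$, together with the string
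$$\varepsilon\,\gamma^{-1}u^{-1}\,\xi_1\eta_1^{-1}\xi_2\cdots\eta_{q-1}^{-1}\xi_q\,u'^{-1}\gamma'^{-1}\varepsilon',$$
form a frame of length $2q+5$. By Lemma 3(b), $\nu\le4s$. We show that there are only finitely many modules $M$ of smaller dimension.

Write $M(x_i)=X_i^+\oplus X_i^-$, where $X_i^-$ is the sum of the images of the incoming arrows. The middle part of $M$ becomes a zigzag
$$M(y)\leftarrow X_1^+\to X_1^-\leftarrow\cdots\leftarrow X_q^+\to X_q^-\leftarrow M(y').$$

Put $Z=M(z)$ and $Y=M(y)$. Composing linear maps from right to left, we have $\varepsilon^3=0$, $\varepsilon^2\gamma=0$ and $\varepsilon\gamma u=0$. Define
$$Z_1=\ker\varepsilon,\qquad V=\ker\varepsilon^2/Z_1,\qquad K=\ker\varepsilon\gamma.$$
Let $V',V'',V_0$ be the images in $V$ of $\varepsilon Z$, $\gamma Y$ and $\varepsilon Z\cap\gamma Y$. We obtain the data
$$V_0\subseteq V'\cap V'',\qquad V',V''\subseteq V\xrightarrow{\ \varepsilon\ }Z_1\xleftarrow{\ \gamma\ }K\xleftarrow{\ u\ }X_1^+.\tag{6}$$

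*These data determine this end of $M$, up to an isomorphism that is the identity on $K$.* To see this, write $V'\cap V''=V_0\oplus V_1$ and $V''=V_0\oplus V_1\oplus V_2$. Choose maps $\sigma':V'\to Z$ and $\sigma'':V''\to Y$ such that $\varepsilon\sigma'$ and $\gamma\sigma''$ lift the inclusions into $V$ and agree on $V_0$. Choose a section $\sigma:V\to\ker\varepsilon^2$ equal to $\varepsilon\sigma'$ on $V'$ and to $\gamma\sigma''$ on $V_2$. Then
$$Z=\sigma'V'\oplus\sigma V\oplus Z_1,\qquad Y=\sigma''V''\oplus K.$$
All structure maps are now prescribed by (6), except for $\phi=\gamma\sigma''-\varepsilon\sigma':V_1\to Z_1$.

The map $\phi$ is injective modulo $\varepsilon V+\gamma K$. Indeed, suppose $\phi(v)=\varepsilon a+\gamma b$ with $a\in\ker\varepsilon^2$ and $b\in K$. Then $\gamma(\sigma''v-b)=\varepsilon(\sigma'v+a)$, so $v\in V_0\cap V_1=0$. Any two such maps $\phi$ differ by an automorphism of $Z_1$ that fixes $\varepsilon V+\gamma K$ pointwise. This proves the assertion.

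Treat the other end dually. Then $M$ is determined by a representation of a type $A$ quiver with $2s-2$ vertices, a triple $(V_0,V',V'')$ in its first space, and a similar triple in the dual of its last space. The dimension of $M$ is the sum of the dimensions of the $2s-2$ spaces, of $V'$ and $V''$, and of their two counterparts.

With only one triple, there are finitely many isomorphism classes in each dimension. Indeed, a type $A$ quiver has finitely many representations of each dimension. The automorphisms of such a representation induce on an end space the full stabilizer of a flag. Finally, the disjoint union of a chain and the poset $\{V_0<V',\ V_0<V''\}$ has finite type by Kleiner's criterion [K], since it contains none of $(1,1,1,1)$, $(2,2,2)$, $(1,3,3)$, $(1,2,5)$, $(\mathrm N,4)$.

Now let $\dim M<4s=2(2s-2)+4$. Then one of two cases occurs.

- One of $V',V''$ or their counterparts is zero. That triple reduces to a single subspace, which merely lengthens the type $A$ quiver. So there are finitely many possibilities.
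- One of the $2s-2$ spaces has dimension at most one. Cut the quiver there. Each half carries one triple and so has finitely many possibilities. Isomorphisms of the two halves can be rescaled to agree on the common space, so again there are finitely many possibilities.

Hence $\nu=4s$. ∎
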